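# Self-Calibrating Quantum Access Model for Structured Matrices at Spectral-Norm Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a quantum access model for every $2^n\times2^n$ matrix $A$ given as a matrix product operator of bond dimension $r$. This class contains all linear combinations of $r$ Sigma strings, Pauli strings or other products of single-qubit operators, as well as matrices that need exponentially many such terms. Existing general constructions have a normalization that can exceed $\|A\|$ by an exponential factor. Given any bound $\alpha\ge\|A\|$, we obtain normalization $2\alpha$ with $\tilde O(n^2r^{7/2})$ gates, without assuming sparsity, unitarity or a well-conditioned representation. The circuit is found by a polynomial-time quantum calibration procedure, which measures the bond register and changes the representation at most $O(n^2r)$ times. It is accurate within the algorithm, and on the input state, for which it was calibrated. Consequently, expectation values, Hamiltonian simulation and linear systems for arbitrary matrix product operators take quantum polynomial time at the scale of the spectral norm. We also show that the dependence on the input is hard to remove: finding a representation that makes our construction well conditioned on all inputs would place $\mathsf{NP}\cap\mathsf{coNP}$ in $\mathsf{BQP}$.

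## 1. Introduction

A quantum algorithm can use a matrix only through a circuit that represents it. Linear combination of unitaries (LCU) [2] is a common way to build that circuit. It supplies the cost functions of variational quantum algorithms (VQAs) [3] and the block encodings used in fault-tolerant algorithms [4]. In both settings the cost depends on the circuit size and on the *normalization*, the factor by which the matrix is scaled down.

Building on [5], Gnanasekaran and Surana [1] expand a matrix as $A=\sum_{l=1}^L\alpha_lA_l$, where each $A_l$ is a tensor product over the Sigma basis $\{I,|0\rangle\langle0|,|0\rangle\langle1|,|1\rangle\langle0|,|1\rangle\langle1|\}$. They obtain a block encoding with $O(Ln)$ gates and normalization $\lambda=\sum_l|\alpha_l|$, and show that $L=O(n)$ for several discretized partial differential equations (PDEs). Two limitations remain. Short expansions are found case by case and need not exist. Moreover, $\lambda$ takes no account of cancellation between terms.

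The recursions used in [1] are special cases of matrix product operators (MPOs), so MPOs are a natural way to remove the first limitation. However, the second then becomes severe. Nibbi and Mendl [7] dilate each MPO tensor separately, and their normalization is the product of the $n$ tensor norms. Issel [8] treats general tensor networks and identifies cases in which local dilation loses nothing. Dumitrescu [9] uses an LCU over paths through the bonds. All these normalizations can be exponentially larger than $\|A\|$, and exponential normalization is still reported as an obstacle in applications [10].

Better results are known under additional assumptions. Bravo-Prieto, Harrow and Kothari [6] reach normalization $O(\|A\|)$ for sparse matrices, with query cost proportional to the square root of the sparsity. Styliaris, Trivedi and Cirac [11] implement *unitary* MPOs in depth $n^c\,\mathrm{poly}(r)$, where the exponent $c$ depends on the bond dimension and on the conditioning of the tensors.

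To our knowledge, no polynomial-time method at the scale of $\|A\|$ was known for general MPOs. This paper makes the following contributions:

- We construct circuits with normalization $2\alpha$, for any given $\alpha\ge\|A\|$, and size $\tilde O(n^2r^{7/2})$. No block encoding has normalization below $\|A\|$.
- We give a polynomial-time quantum procedure that finds such a circuit for any given algorithm and input state (Theorem 1). This is our main result.
- We derive polynomial-time variational and fault-tolerant primitives for all MPOs, including dense PDE operators.
- We prove an exponential separation from all tensor-product expansions and from site-by-site dilation.
- We show that a representation that works on all inputs exists but is hard to find.

Several ingredients are borrowed. Writing a product as a block of the inverse of a larger matrix is familiar from differential-equation solvers [12] and is used for block encoding in [6]. The use of input states to normalize MPO bonds follows the treatment of unitaries in [11]. Our determinant potential is that of ellipsoidal rounding and barycentric spanners [13,14]. The new step is Lemma 3, which turns any failure of the circuit into a measurable improvement of the representation.

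Section 2 fixes notation. Section 3 states the main theorem and constructs the circuit, and Section 4 gives the calibration procedure and completes the proof. Sections 5 and 6 contain applications. Sections 7 and 8 contain the separation and the worst-case results, and Section 9 concludes.

## 2. Preliminaries

Let $N=2^n$ with $n\ge2$, and $\mathcal H=(\mathbb C^2)^{\otimes n}$. We write $X^*$ for the adjoint, $\|\cdot\|$ for the spectral or Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the semidefinite order. Vectors may include a reference register on which no operator acts, so mixed states are covered by purification. We count one- and two-qubit gates.

A circuit *block-encodes* a contraction $X$ if $X$ is its block with all ancillas in $|0\rangle$. For $\alpha\ge\|A\|$, our target is the unitary dilation

$$
U_A=\begin{bmatrix}A'&\sqrt{I-A'A'^*}\\ \sqrt{I-A'^*A'}&-A'^*\end{bmatrix},\qquad A'=\frac{A}{2\alpha}.
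$$

We use four standard facts from [4], with the numbering of its arXiv version. The circuits can be computed classically in time polynomial in their size and in the number of bits of precision.

- **(F1)** Products, and convex combinations with phases, of block-encoded matrices can be block-encoded with one use of each (Lemmas 52 and 53).
- **(F2)** Let $X=\sum_i\sigma_i|u_i\rangle\langle v_i|$ be block-encoded. Let $p$ be a real polynomial of degree $d$ with $|p|\le1$ on $[-1,1]$. Then $O(d)$ uses block-encode $\sum_ip(\sigma_i)|u_i\rangle\langle v_i|$ if $p$ is odd, and $\sum_ip(\sigma_i)|v_i\rangle\langle v_i|$ if $p$ is even (Corollary 18).
- **(F3)** For a block-encoded Hermitian $X$, the unitary $e^{itX}$ can be implemented to error $\gamma$ with $O(|t|+\log(1/\gamma))$ uses (Theorem 58).
- **(F4)** For a Hermitian contraction $H$ and $\beta\ge2$, the unitary $e^{i\arcsin(H/2)}$ can be implemented to error $\gamma$ with $\beta\,\mathrm{polylog}(\beta/\gamma)$ controlled uses of $e^{\pm iH/\beta}$. One takes the logarithm (Corollary 71), amplifies to $H/2$ (Theorem 30), applies the arcsine (Lemma 70) and uses (F3).

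## 3. Matrix Product Decomposition

**Definition 1.** An MPO of bond dimension $r$ for $A$ is a factorization

$$
A=M_n\cdots M_1,\qquad M_k:\mathbb C^{r_{k-1}}\otimes\mathcal H\to\mathbb C^{r_k}\otimes\mathcal H,
$$

where $r_0=r_n=1$, $r_k\le r$, and $M_k$ acts only on the bond space and qubit $k$. We identify $M_k$ with its $2r_k\times2r_{k-1}$ matrix. Write $M_{k,j}=M_k\cdots M_{j+1}$, with $M_{k,k}=I$.

A *gauge transformation* by an invertible $r_k\times r_k$ matrix $Z$ at a bond $0<k<n$ replaces $M_k$ by $Z^{-1}M_k$ and $M_{k+1}$ by $M_{k+1}Z$. It leaves $A$ unchanged.

**Remark 1.** A sum of $L$ tensor products has $r\le L$, since the bond can carry the index of the term. Bond dimensions at most add under sums and multiply under products. For an explicitly given matrix, the tensor-train decomposition [17] finds the smallest bond dimensions, so no recursive pattern has to be identified by hand.

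**Theorem 1.** *Let $A$ be given by an MPO of bond dimension $r$, together with $\alpha\ge\|A\|$, as rational data of total bit length $b$. Let $\mathcal C$ be a quantum circuit that makes $T$ calls to $U_A^{\pm1}$, possibly controlled. Suppose that copies of its input state $\rho$ are available, and let $\epsilon,\delta\in(0,1/2)$.*

*A quantum algorithm running in time $\mathrm{poly}(n,r,b,|\mathcal C|,1/\epsilon,\log(1/\delta))$ outputs the classical description of a circuit $V$ with*

$$
n^2r^{7/2}\,\mathrm{polylog}(nrT/\epsilon)
$$

*gates and $O(\log(nr))$ ancillas. With probability at least $1-\delta$, replacing $U_A$ by $V$ changes the output of $\mathcal C$ on a purification of $\rho$ by at most $\epsilon$ in norm.*

Until Section 4.2 we assume $0<\|A\|\le1$.

### 3.1 Circuit construction

Put $s=nr$. A *history* is a vector $y=(y_0,\dots,y_n)$ with $y_k\in\mathbb C^{r_k}\otimes\mathcal H$. Let $E_k$ be the inclusion of the $k$-th component. Define the block lower triangular matrix $B$ by

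$$
\begin{aligned}
(By)_0&=y_0/\sqrt s,\\
(By)_k&=y_k-M_ky_{k-1}\qquad(0<k<n),\\
(By)_n&=y_n/\sqrt s-M_ny_{n-1}.
\end{aligned}
$$

Let $B_k$ be its leading submatrix on components $0,\dots,k$. If $z=B_ky$, forward substitution gives

$$
\sqrt s\,M_{k,0}z_0+\sum_{j=1}^kM_{k,j}z_j=\begin{cases}y_k,&k<n,\\ y_n/\sqrt s,&k=n.\end{cases}\tag{1}
$$

In particular, $E_n^*B^{-1}E_0=sA$. The matrix $B$ may be exponentially ill conditioned, so we invert it only above a threshold.

Call the MPO *bounded* if $\|M_k\|_F^2\le28r$ for all $k$. For an accuracy $\zeta\in(0,1/2)$, set

$$
\nu=1+6\sqrt r,\quad \mu=\frac1{16s},\quad \kappa=\frac\nu\mu,\quad d=2\left\lceil\frac\kappa2\ln\frac4\zeta\right\rceil,\quad \beta=\frac{2d}{\nu s}.
$$

These parameters do not depend on the gauge, and $2\le\beta=O(\log(1/\zeta))$. We use the Chebyshev filter of Lin and Tong [15],

$$
p(x)=\mathsf T_{d/2}\!\left(\frac{1+\kappa^{-2}-2x^2}{1-\kappa^{-2}}\right)\Big/\,\mathsf T_{d/2}\!\left(\frac{1+\kappa^{-2}}{1-\kappa^{-2}}\right).
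$$

This polynomial is even, with $p(0)=1$ and $|p|\le1$ on $[-1,1]$. Its denominator is at least $e^{d/\kappa}/2$, so $|p(x)|\le\zeta/2$ for $1/\kappa\le|x|\le1$. Define

$$
F=p\big(\sqrt{BB^*}/\nu\big),\qquad \tilde A=\frac1{\beta s}E_n^*B^{-1}(I-F)E_0.\tag{2}
$$

The operator $\tilde A$ is our approximation to $A/\beta$, and $F$ detects the inputs on which it may fail.

### 3.2 Correctness of construction

For a vector $x$ with bond space $\mathbb C^{r_k}$, let $\Gamma(x)$ be the $r_k\times r_k$ matrix obtained from $|x\rangle\langle x|$ by tracing out all other registers. Thus $\operatorname{Tr}\Gamma(x)=\|x\|^2$.

**Definition 2.** Let

$$
\mathcal K_k=\{Q:\ 0\preceq Q\preceq\operatorname{Tr}_{\mathcal H}(M_{k,0}\,\tau\,M_{k,0}^*)\text{ for some density matrix }\tau\text{ on }\mathcal H\}.
$$

The MPO is *admissible* if $I\in\mathcal K_k$ for all $k<n$.

Each $\mathcal K_k$ is convex and contains every positive semidefinite matrix below one of its elements. Also, $\mathcal K_0=[0,1]$ and $\mathcal K_n=[0,\|A\|^2]\subseteq[0,1]$. A gauge transformation at bond $k$ replaces $\mathcal K_k$ by $Z^{-1}\mathcal K_k(Z^{-1})^*$ and leaves the other sets unchanged. We never test membership in these sets. Admissibility will hold by construction.

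**Lemma 1.** *For an admissible MPO, $j<n$ and $j\le k\le n$:*

*(a) $\operatorname{Tr}_{\mathcal H}[M_{k,j}(I\otimes\tau)M_{k,j}^*]\in\mathcal K_k$ for every density matrix $\tau$.*

*(b) $\Gamma(M_{k,j}x)\in r_j\|x\|^2\mathcal K_k$ for every vector $x$.*

*(c) If $\Gamma(x_i)\in c_i^2\mathcal K_k$ with $c_i\ge0$, then $\Gamma(\sum_ix_i)\in(\sum_ic_i)^2\mathcal K_k$.*

*Proof.* By admissibility, some state $\tau_1$ of the first $j$ qubits produces a matrix $Q\succeq I$ at bond $j$. Let $\tau_2$ be the marginal of $\tau$ on the remaining qubits. Since $M_{k,j}$ does not act on the first $j$ qubits, the input $\tau_1\otimes\tau_2$ produces $\operatorname{Tr}_{\mathcal H}[M_{k,j}(Q\otimes\tau)M_{k,j}^*]$ at bond $k$. This dominates the matrix in (a).

For positive $c_i$, the Cauchy–Schwarz inequality gives

$$
\Big|\sum_ix_i\Big\rangle\Big\langle\sum_ix_i\Big|\preceq\Big(\sum_ic_i\Big)\sum_i\frac{|x_i\rangle\langle x_i|}{c_i}.\tag{3}
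$$

Part (c) follows by taking the partial trace and using convexity. Terms with $c_i=0$ vanish and can be dropped.

For (b), write $x=\sum_a|a\rangle\otimes x_a$ in a basis of the bond space. Then (3) with equal weights gives $|x\rangle\langle x|\preceq r_j\,I\otimes\sum_a|x_a\rangle\langle x_a|$. The last factor has trace $\|x\|^2$, so (a) applies after tracing out the reference. ∎

**Lemma 2.** *Let the MPO be admissible and let $z=B_ky$. If $k<n$, then $\Gamma(y_k)\in2s\|z\|^2\mathcal K_k$. If $k=n$, then $\|y_n\|\le\sqrt2\,s\|z\|$.*

*Proof.* Put $c_0=\sqrt s\,\|z_0\|$ and $c_j=\sqrt r\,\|z_j\|$ for $j\ge1$. Then

$$
\Big(\sum_jc_j\Big)^2\le(s+nr)\|z\|^2=2s\|z\|^2.
$$

For $k<n$, apply Lemma 1(b) and (c) to (1). For $k=n$, the $j$-th term of (1) has norm at most $c_j$. This is immediate for $j=n$, and otherwise follows from Lemma 1(b) and $\mathcal K_n\subseteq[0,1]$. The triangle inequality finishes the proof. ∎

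**Theorem 2.** *For a bounded MPO, $F$ and $\tilde A$ can be block-encoded with $O\big(n^2r^{3/2}(r^2+\log n)\log(1/\zeta)\big)$ gates and $O(\log(nr))$ ancillas. If the MPO is also admissible, then every vector $\psi$ satisfies*

$$
\|(\tilde A-A/\beta)\psi\|\le\|FE_0\psi\|.\tag{4}
$$

*Proof.* Store the component index in a clock register. Pad the bonds and the clock to powers of two, and pad each $M_k$ with zeros. This only adds a direct summand to $B$.

The diagonal part of $B$ is a contraction depending only on the clock, and costs $O(\log n)$ gates. For the subdiagonal part, apply a dilation of $M_k/(6\sqrt r)$ controlled on clock value $k-1$, for each $k$. Then flag clock values at least $n$ as failures and increment the clock. Each dilation acts on $\lceil\log_2r\rceil+2$ qubits and costs $O(r^2)$ gates [18]. By (F1), $B/\nu$ is block-encoded with $O(n(r^2+\log n))$ gates. The same holds for every $B_k/\nu$.

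The odd polynomial $q(x)=(1-p(x))/(2dx)$ satisfies $|q|\le1$ on $[-1,1]$. For $|x|\ge1/2$ this is immediate, and for $|x|\le1/2$ it follows from Bernstein's inequality $|p'(x)|\le d/\sqrt{1-x^2}$. Applying (F2) to $B^*/\nu$ with $p$ gives $F$. Applying it with $q$ gives $B^{-1}(I-F)/(\beta s)$, which contains $\tilde A$ as a block. The gate count follows from $d=O(nr^{3/2}\log(1/\zeta))$.

Finally, (2) gives $\tilde A-A/\beta=-E_n^*B^{-1}FE_0/(\beta s)$. Lemma 2 gives $\|E_n^*B^{-1}\|\le\sqrt2\,s$, and (4) follows because $\beta\ge2$. ∎

## 4. Techniques for Computing the Gauge

### 4.1 Calibration

A *source* is a procedure that, given the current MPO, prepares a vector $\psi$ with $\|\psi\|\le1$ as the branch marked by a success flag. The vector may depend on the MPO, and its reference register need not be accessible. It suffices that the preparation can be performed to any inverse-polynomial accuracy.

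We want to make the right-hand side of (4) small. When it is large, $B$ has small singular values. These can be exponentially small, so we cannot invert $B$ to find their cause. Instead, we solve regularized problems on its leading submatrices. For a nonzero history $w$ and $0<k<n$, define

$$
W_j=B_j^*(B_jB_j^*+\mu^2I)^{-1},\qquad X_kw=w_k+M_kE_{k-1}^*W_{k-1}w_{<k},
$$

$$
\Gamma_k(w)=\frac{\Gamma(X_kw)}{2s\|w\|^2},
$$

where $w_{<k}=(w_0,\dots,w_{k-1})$.

The starting gauge is determined by $G_k=N^{-1}\operatorname{Tr}_{\mathcal H}(M_{k,0}M_{k,0}^*)\in\mathcal K_k$. These matrices are computed classically from

$$
G_0=1,\qquad G_k=\tfrac12\operatorname{Tr}_{\text{qubit }k}[M_k(G_{k-1}\otimes I_2)M_k^*].
$$

The range of $M_{k,0}$ lies in $\operatorname{ran}(G_k)\otimes\mathcal H$. We may therefore restrict each bond to $\operatorname{ran}(G_k)$ and assume $G_k\succ0$. An $LDL^*$ factorization then gives a rational $Z$ with $G_k/2\preceq ZZ^*\preceq G_k$. After transforming each bond by its $Z$, we have $I\preceq G_k\preceq2I$ for $0<k<n$, so the MPO is admissible.

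> **Algorithm 1: Calibration**
>
> **Input:** an MPO with $\|A\|\le1$, a source and an accuracy $\zeta$.
>
> 1. Transform the MPO so that $I\preceq G_k\preceq2I$ for $0<k<n$.
> 2. While $\|M_k\|_F^2>28r$ for some $k<n$, call Update$\big(k,\tfrac12\operatorname{Tr}_{\text{qubit }k}M_kM_k^*\big)$.
> 3. Let $\psi$ be the source vector and $w=FE_0\psi$. Estimate $\|w\|^2$ to within $\zeta^2/4$. If the estimate is at most $3\zeta^2/4$, return the MPO.
> 4. For $0<k<n$, find a Hermitian estimate $\hat\Gamma_k$ with $\|\hat\Gamma_k-\Gamma_k(w)\|\le1/2$. Put $Q_k=\hat\Gamma_k/2+I/4$.
> 5. Call Update$(k,Q_k)$ for the $k$ that maximizes $\operatorname{Tr}Q_k$. Go to step 2.
>
> **Update$(k,Q)$:** Scale $Q$ to have trace $14r$. Put $\theta=1/(2r)$ and $Y=(1-\theta)I+\theta Q$. Find $Z$ with $(1-\theta)Y\preceq ZZ^*\preceq Y$, and apply the gauge transformation $Z$ at bond $k$.

*Example.* Take $A=|0\rangle\langle0|^{\otimes n}$ and $r=1$. After step 1, the intermediate vector $M_{k,0}|0^n\rangle$ has norm at least $2^{k/2}$ for $k<n$, although $\|A\|=1$. Each update at bond $k$ divides this norm by at least $\sqrt2$. For the source $|1^n\rangle$, the intermediate vectors vanish and the algorithm returns without an update.

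**Lemma 3.** *Let the MPO be admissible and let $w\ne0$. Then $\Gamma_k(w)\in\mathcal K_k$ for all $0<k<n$. Suppose also that at least half of $\|w\|^2$ lies on left singular vectors of $B$ with singular value at most $\mu$. Then $\operatorname{Tr}\Gamma_k(w)\ge30r$ for some $k$.*

*Proof.* Normalize $\|w\|=1$. Put $f_{-1}=0$ and

$$
f_k=\min_u\big(\|B_ku-w_{\le k}\|^2+\mu^2\|u\|^2\big)=\mu^2\,w_{\le k}^*(B_kB_k^*+\mu^2I)^{-1}w_{\le k}.
$$

The minimizer is $u^{(k)}=W_kw_{\le k}$. For $0\le k\le n$, extend $u^{(k-1)}$ to $y=(u^{(k-1)},x_k)$ by choosing $x_k$ so that $(B_ky)_k=w_k$. Here $u^{(-1)}$ is empty. Then $x_0=\sqrt s\,w_0$, and $x_k=X_kw$ for $0<k<n$.

Since $B$ is lower triangular, $B_ky=(B_{k-1}W_{k-1}w_{<k},\,w_k)$. The matrix $B_{k-1}W_{k-1}$ is a contraction, so $\|B_ky\|\le1$. Lemma 2 now gives $\Gamma_k(w)\in\mathcal K_k$ for $0<k<n$, and also $\|x_n\|^2\le2s^2$.

Using $y$ as a candidate in the definition of $f_k$ gives

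$$
f_k\le f_{k-1}+\mu^2\|x_k\|^2.
$$

Under the additional hypothesis, the closed form gives $f_n\ge1/4$. Hence

$$
\sum_{k=0}^n\|x_k\|^2\ge\frac1{4\mu^2}=64s^2.
$$

The two end terms contribute at most $3s^2$. So some $0<k<n$ has $\|x_k\|^2\ge61s^2/n=61sr$. Dividing by $2s$ proves the claim. ∎

**Lemma 4.** *Suppose that every call Update$(k,Q)$ after step 1 has $Q\in\mathcal K_k$ and $\operatorname{Tr}Q\ge14r$. Then the MPO stays admissible and there are at most $n^2r$ calls. For rational data, the updates can be performed exactly with polynomial bit length.*

*Proof.* Scaling $Q$ down keeps it in $\mathcal K_k$. Since $I\in\mathcal K_k$, convexity gives $Y\in\mathcal K_k$, and hence $ZZ^*\in\mathcal K_k$. The transformed set therefore contains $I$.

We have $(1-\theta)^{r_k}\ge1/2$, and $\det(I+X)\ge1+\operatorname{Tr}X$ for $X\succeq0$. It follows that

$$
\det Y\ge\tfrac12(1+14r\theta)=4,\qquad \det(ZZ^*)\ge2.
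$$

Each update at bond $k$ thus divides $\det G_k$ by at least two, and it leaves the other $G_j$ unchanged.

Initially $\det G_k\le2^{r_k}$. Every density matrix on the first $k$ qubits is at most $2^k$ times the maximally mixed state. Admissibility therefore implies $I\preceq2^kG_k$, so $\det G_k\ge2^{-kr_k}$ at all times. Bond $k$ is updated at most $(k+1)r_k\le nr$ times.

The spectrum of $Y$ lies in $[1/2,8]$. A valid $Z$ is obtained by rounding the entries of $\sqrt{(1-\theta/2)Y}$ to $O(\log(2r))$ bits. Each tensor is multiplied by at most $2nr$ such matrices or their inverses, so its bit length stays polynomial. ∎

**Theorem 3.** *Algorithm 1 can be run with $\mathrm{poly}(n,r,1/\zeta,\log(1/\delta))$ calls to the source, and further time polynomial in these parameters and $b$. With probability at least $1-\delta$, it returns a bounded admissible MPO whose source vector satisfies $\|(\tilde A-A/\beta)\psi\|\le\zeta$.*

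*Proof.* Suppose first that all estimates have the stated accuracy. The calls in step 2 meet the hypothesis of Lemma 4, by Lemma 1(a) with $j=k-1$ and $\tau=I/N$. The same argument for $k=n$ gives $\|M_n\|_F^2\le2$. So the MPO is bounded in step 3.

If step 4 is reached, then $\|w\|^2\ge\zeta^2/2$. By the filter bound, the part of $w$ on singular values above $\mu$ has squared norm at most $\zeta^2/4$. Both conclusions of Lemma 3 therefore apply. Moreover,

$$
\tfrac12\Gamma_k(w)\preceq Q_k\preceq\tfrac12\big(\Gamma_k(w)+I\big)\in\mathcal K_k.
$$

Thus every $Q_k$ lies in $\mathcal K_k$, and the largest trace is at least $15r$. The calls in step 5 also meet the hypothesis of Lemma 4. The algorithm stops after at most $n^2r$ updates with $\|FE_0\psi\|\le\zeta$, and (4) gives the error bound.

It remains to obtain the estimates. The number $\|w\|^2$ is the probability that the source and the block encoding of $F$ both succeed.

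The matrix $\mu W_j$ is the singular value transform of $B_j^*/\nu$ by $\kappa x/(1+\kappa^2x^2)$. This function is odd, bounded by $1/2$ and $\kappa$-Lipschitz. By Jackson's theorem, an odd polynomial of degree $O(\kappa/\gamma)$ approximates it to within $\gamma$. Facts (F1) and (F2) then block-encode $X_k/\kappa$ to within $\gamma$.

Run this circuit after the one for $F$, and measure the success flags and the bond register. Each entry of $\Gamma(X_kw)/\kappa^2$ is a fixed linear combination of outcome probabilities for bond vectors of the form $|a\rangle$, $(|a\rangle+|a'\rangle)/\sqrt2$ and $(|a\rangle+i|a'\rangle)/\sqrt2$. In step 4 we have $\|w\|^2\ge\zeta^2/2$ and $\|\Gamma_k(w)\|\le\kappa^2$. It therefore suffices to know these probabilities and $\|w\|^2$ to precision $1/\mathrm{poly}(n,r,1/\zeta)$.

Hoeffding's inequality and a union bound over at most $n^2r+1$ rounds give the stated cost. We abort if an update is undefined or the bound on updates is exceeded. ∎

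### 4.2 Proof of Theorem 1

Two difficulties remain. The states on which $\mathcal C$ makes its calls depend on the circuit being calibrated. Also, Theorem 3 controls $\tilde A$ but not its adjoint. Both are resolved by the choice of source.

**Reduction to time evolution.** The case $A=0$ is detected by $G_n=0$ and is trivial. Otherwise, let

$$
H=\big(|0\rangle\langle1|\otimes A+|1\rangle\langle0|\otimes A^*\big)/\alpha.
$$

This Hermitian contraction has an MPO on $n+1$ qubits of bond dimension $2r$. We apply Sections 3 and 4.1 to $H$, and now write $\tilde A$ for the approximation (2) to $H/\beta$. Since $e^{i\arcsin(H/2)}=\sqrt{I-H^2/4}+iH/2$,

$$
U_A=\operatorname{diag}(1,i)\;e^{i\arcsin(H/2)}\;\sigma_x\operatorname{diag}(-i,1),
$$

where the $2\times2$ matrices act on the added qubit.

Use (F4) to implement each call to $U_A$ to error $\epsilon/(3T)$. The resulting circuit $\mathcal C'$ makes $T'=T\beta\,\mathrm{polylog}(T\beta/\epsilon)$ controlled calls to $e^{\pm iH/\beta}$. Take $\zeta=c_*(\epsilon/T)^3$ for a small absolute constant $c_*$. Since $\beta=O(\log(1/\zeta))$, this ensures

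$$
T'\sqrt{6\zeta}\le\epsilon/3.\tag{5}
$$

**Control of the adjoint.** Define

$$
\tilde H=\tfrac12(\tilde A+\tilde A^*),\quad S=\tfrac12(\tilde A^*-\tilde A),\quad D=\tilde A-H/\beta,\quad \Delta=\tilde H-H/\beta.
$$

The contractions $\tilde H$ and $S$ are block-encoded by (F1). We have $\Delta=D+S=\frac12(D+D^*)$ and $\|\Delta\|\le2$. Hence every unit vector $\phi$ satisfies

$$
\begin{aligned}
\|\Delta\phi\|^2&=\langle\Delta\phi,D\phi\rangle+\tfrac12\langle\phi,DS\phi\rangle+\tfrac12\langle D\phi,S\phi\rangle\\
&\le3\big(\|D\phi\|+\|DS\phi\|\big).
\end{aligned}\tag{6}
$$

**The source.** Run $\mathcal C'$ on a purification of $\rho$ with $e^{\pm i\tilde H}$ in place of $e^{\pm iH/\beta}$. Let $\xi_t$ be the state just before call $t$. Put $\phi_{t,\tau}=e^{\pm i\tau\tilde H}\xi_t$, using the sign and target register of that call.

The source chooses $t\in\{1,\dots,T'\}$, $\tau\in[0,1]$ and $c\in\{0,1\}$ uniformly, and prepares $S^c\phi_{t,\tau}$. By (F1) and (F3), it can do so to inverse-polynomial accuracy in polynomial time from one copy of $\rho$. With probability at least $1-\delta$, Theorem 3 returns an MPO for which

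$$
\mathbb E\,\|DS^c\phi_{t,\tau}\|^2\le\zeta^2.
$$

By (6) and Jensen's inequality, $\mathbb E\|\Delta\phi_{t,\tau}\|^2\le6\zeta$.

**Total error.** Duhamel's formula gives

$$
\big\|(e^{\pm i\tilde H}-e^{\pm iH/\beta})\xi_t\big\|\le\int_0^1\|\Delta\phi_{t,\tau}\|\,d\tau.
$$

Adding controls does not increase this norm. By the hybrid argument [16], replacing all $T'$ calls changes the output of $\mathcal C'$ by at most

$$
T'\,\mathbb E\|\Delta\phi_{t,\tau}\|\le T'\sqrt{6\zeta}\le\epsilon/3,
$$

where the last step is (5). Finally, implement each $e^{\pm i\tilde H}$ by (F3) to error $\epsilon/(3T')$. The three errors sum to at most $\epsilon$.

Let $V$ be the circuit that now stands in place of one call to $U_A$. It uses the block encoding of $\tilde A$ only $\mathrm{polylog}(T/\epsilon)$ times, so Theorem 2 gives its gate and ancilla counts. ∎

## 5. Applications to Partial Differential Equations

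### 5.1 Poisson, heat and wave equations

The 1D Poisson matrix $A_e=\operatorname{tridiag}(-1,2,-1)$ has bond dimension 3 [19] and norm at most 4. Its decomposition in [1] has $L=2n+1$ and $\lambda=2n+2$. The product of gate count and normalization is therefore $O(n^3)$ in [1], and $\tilde O(n^2)$ for the calibrated circuit. The heat and wave matrices of [1] also have constant bond dimension. They are sums of a fixed number of tensor products of shifts, boundary projectors and $A_e$.

For such simple stencils, hand-designed adder circuits [20] remain smaller. The main gain lies in the following cases.

### 5.2 Variable coefficients and boundary data

Position-dependent boundary terms are identified in [1] as a case that may need one term per boundary point. Suppose the data on a uniform dyadic grid are given by a polynomial of degree $g$ in $m$ variables. At any bond, the position splits as $x=x'+x''$, according to the bits on the two sides. Expanding in monomials of $x'$ shows that the corresponding diagonal matrix has bond dimension at most $\binom{g+m}{m}$. Multiplying by the projector onto a face does not increase it. For fixed $m$, Theorem 1 therefore handles such coefficients and Robin data at cost polynomial in $g$ and $\log N$.

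### 5.3 Dense and preconditioned operators

All nonzero entries of a Sigma string have the same bitwise XOR of row and column index. A matrix with no zero entries therefore needs at least $N$ Sigma terms. This applies to the Green's matrix $A_e^{-1}$, whose bond dimension is at most 5 [19]. Theorem 1 encodes it with $\tilde O(n^2)$ gates.

For a preconditioned matrix $PAP$, multiplying block encodings gives normalization at least $\|P\|^2\|A\|$. Multiplying the MPOs first lets us use any bound on $\|PAP\|$. Bachmayr and Kazeev [21] construct multilevel preconditioners whose bond dimension is independent of the grid size, and observe that the resulting products have ill-conditioned *representations*. In Theorem 1 the conditioning of the representation affects only the calibration time, through the bit length $b$.

## 6. Utilizing Calibrated Access in Variational and Fault-Tolerant Algorithms

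### 6.1 Variational algorithms

The Hadamard tests in [1] use only the upper left block of the unitary attached to each term. Substituting $U_A$ for those unitaries gives the following.

**Corollary 1.** *Given circuits for $|\psi_1\rangle$, $|\psi_2\rangle$ and a unitary $U$, one can estimate $\langle\psi_1|A|\psi_2\rangle$ to within $\epsilon\alpha$, and $\langle\psi_1|A^*UA|\psi_2\rangle$ to within $\epsilon\alpha^2$, with bounded error probability. The time is polynomial in the input length and $1/\epsilon$.*

*Proof.* Apply Theorem 1, with $T\le2$ and accuracy a small multiple of $\epsilon$, to the tests for the real and imaginary parts. Then sample each test $O(\epsilon^{-2})$ times. ∎

When the variational parameters change, calibration can resume at step 2. The test in step 3 must be repeated, but Lemma 4 bounds the number of updates over the *entire* optimization by $O(n^2r)$, provided that the estimates succeed.

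### 6.2 Fault-tolerant algorithms

**Corollary 2.** *Let $A$ be an MPO and $\alpha\ge\|A\|$.*

*(a) If $A$ is Hermitian, then $e^{-iAt}\rho\,e^{iAt}$ can be prepared to error $\epsilon$ from copies of $\rho$, in time $\mathrm{poly}(n,r,b,\alpha|t|,1/\epsilon)$.*

*(b) If $\alpha\|A^{-1}\|\le\chi$ and a circuit for $|f\rangle$ is given, then the state proportional to $A^{-1}|f\rangle$ can be prepared to error $\epsilon$, in time polynomial in the input length, $\chi$ and $1/\epsilon$.*

*Proof.* Apply Theorem 1 with accuracy and failure probability a small multiple of $\epsilon$. For (a), use the circuit of (F3), with $T=O(\alpha|t|+\log(1/\epsilon))$. For (b), use the solver of [22], with $T=O(\chi\log(1/\epsilon))$. ∎

### 6.3 Resource estimation

The table compares costs per call, up to logarithmic factors.

| Method | Input | Gates | Normalization | Valid on |
|---|---|---|---|---|
| Sigma basis [1] | $L$ strings | $nL$ | $\lambda$ | all states |
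| Site-by-site dilation [7] | any MPO | $nr^2$ | $\prod_k\lVert M_k\rVert$ | all states |
| Theorem 1 | any MPO | $n^2r^{7/2}$ | $2\alpha$ | the calibrated computation |

The last row also requires calibration, whose cost is polynomial in $1/\epsilon$ and whose exponents we have not optimized. When $\lambda$ is already close to $\|A\|$ and $L$ is comparable to $r$, the circuit of [1] is cheaper.

## 7. Calibration vs Site-by-Site Dilation

The first two normalizations in the table cannot in general be repaired by a better expansion or a better gauge. Consider the multigrid injection $J=\sum_{j<N/2}|j\rangle\langle2j|$.

**Theorem 4.** *The matrix $A=J+J^*$ has bond dimension at most 4 and norm at most 2. Every expansion of $A$ in tensor products of single-qubit contractions has $\lambda\ge N/2$. Every MPO for $A$ has $\prod_k\|M_k\|\ge N/2$.*

*Proof.* We have

$$
J^*=\sum_{x\in\{0,1\}^{n-1}}|x_1\rangle\langle0|\otimes|x_2\rangle\langle x_1|\otimes\cdots\otimes|0\rangle\langle x_{n-1}|.
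$$

Bond $k$ need only carry $x_k$, and $\|J\|=1$. This proves the first statement.

Define a linear functional by $\omega(\sigma_1\otimes\cdots\otimes\sigma_n)=\langle0|\sigma_n\cdots\sigma_1|0\rangle$. It equals 1 on each of the $N/2$ terms of $J^*$ and is nonnegative on each term of $J$. So $\omega(A)\ge N/2$.

On a product of contractions $|\omega|\le1$, which gives $\lambda\ge N/2$. For an MPO, $\omega(A)$ is a matrix element of $M_n\cdots M_1$ with all tensors acting on one common qubit. It is therefore at most $\prod_k\|M_k\|$. ∎

For this matrix, Theorem 1 gives normalization 4 with $\tilde O(n^2)$ gates. The separation concerns general-purpose constructions, since $J$ itself has a simple dedicated circuit.

## 8. Calibrated vs Worst-Case Access

**Theorem 5.**

*(a) Every MPO with $0<\|A\|\le1$ has an equivalent bounded admissible MPO with $\|B^{-1}\|<16nr$. Consequently, there is a circuit of the size stated in Theorem 1 that approximates $U_A$ to within $\epsilon$ on every input.*

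*(b) Suppose a polynomial-time quantum algorithm, given any MPO with $\|A\|\le1$, finds with bounded error gauge transformations after which $\|B^{-1}\|$ is at most a fixed polynomial in the input length. Then $\mathsf{NP}\cap\mathsf{coNP}\subseteq\mathsf{BQP}$.*

*Proof.* (a) Run steps 1 and 2 of Algorithm 1. Whenever $B$ has a singular value at most $\mu$, apply Lemma 3 to the corresponding left singular vector, update, and return to step 2. By Lemma 4 this process stops, and then $\|B^{-1}\|<1/\mu$. It follows that $\|F\|\le\zeta/2$. Applied to $H$ in Section 4.2, inequality (4) gives $\|\Delta\|\le\|D\|\le\zeta$. The error bound there now holds for every input.

(b) An instance of a language in $\mathsf{NP}\cap\mathsf{coNP}$ yields two CNF formulas $\varphi_0,\varphi_1$, exactly one of which is satisfiable. Repeat clauses so that both have $c\ge2$ of them, and let $m$ be their total length. Let $P_i$ be the diagonal matrix giving the fraction of clauses of $\varphi_i$ that an assignment satisfies. It is a combination of at most $c+1$ Sigma strings. Its norm is 1 if $\varphi_i$ is satisfiable and at most $1-1/c$ otherwise. Put

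$$
h=(1-1/c)^{-cm}\ge e^m,\qquad A=P_0^{\otimes cm}\otimes hP_1^{\otimes cm}.
$$

Then $\|A\|\le1$, and $A$ has an MPO of size $\mathrm{poly}(m)$. The bond $k$ between the two factors has dimension one, so its gauge transformation is a scalar $z$. After the transformations,

$$
M_{k,0}=z^{-1}P_0^{\otimes cm},\qquad M_{n,k}=zhP_1^{\otimes cm}.
$$

By (1), $\sqrt s\,M_{k,0}$ and $\sqrt s\,M_{n,k}$ are blocks of $B^{-1}$. Let $K=\mathrm{poly}(m)$ be the promised bound on $\|B^{-1}\|$. If $\varphi_0$ is satisfiable, then $|z|\ge1/K$. If $\varphi_1$ is satisfiable, then $|z|\le Ke^{-m}$. For large $m$ these ranges are disjoint, so $z$ decides the instance. ∎

Part (b) concerns well-conditioned gauges. It does not exclude efficient worst-case compilation into a different family of circuits.

## 9. Conclusions

We showed that any MPO can be used in a quantum algorithm at the scale of its spectral norm, in polynomial total time, provided that copies of the algorithm's input are available. This extends the Sigma-basis access model to matrices that need exponentially many product terms, and it removes the exponential normalization of general MPO block encodings. The argument rests on one observation: a state on which the circuit fails yields a valid gauge update, and only polynomially many updates are possible.

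Three questions remain open. One is whether a circuit valid on all inputs can be compiled efficiently by other means. The others are how far the exponents can be reduced, and whether calibration extends to tree tensor networks with polynomial dependence on the bond dimension.

## References

[1] A. Gnanasekaran and A. Surana. Efficient quantum access model for sparse structured matrices using linear combination of "things". arXiv:2507.03714, 2025.

[2] A. M. Childs and N. Wiebe. Hamiltonian simulation using linear combinations of unitary operations. *Quantum Inf. Comput.* 12:901, 2012.

[3] C. Bravo-Prieto et al. Variational quantum linear solver. *Quantum* 7:1188, 2023.

[4] A. Gilyén, Y. Su, G. H. Low and N. Wiebe. Quantum singular value transformation and beyond. *STOC*, 2019. arXiv:1806.01838.

[5] H.-L. Liu et al. Variational quantum algorithm for the Poisson equation. *Phys. Rev. A* 104:022418, 2021.

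[6] C. Bravo-Prieto, A. W. Harrow and R. Kothari. An optimal quantum linear systems algorithm. arXiv:2609.35660, 2026.

[7] M. Nibbi and C. B. Mendl. Block encoding of matrix product operators. arXiv:2312.08861, 2023.

[8] S. Issel. Tensor networks as an explicit interface for quantum block-encodings. arXiv:2510.00935, 2025.

[9] E. Dumitrescu. Matrix product operators in the age of block encoding. arXiv:2606.19083, 2026.

[10] Loading mesh-based geometry via signed distance functions for quantum engineering simulations. arXiv:2612.18587, 2026.

[11] G. Styliaris, R. Trivedi and J. I. Cirac. Quantum circuits for matrix-product unitaries. arXiv:2508.08160, 2025.

[12] D. W. Berry. High-order quantum algorithm for solving linear differential equations. *J. Phys. A* 47:105301, 2014.

[13] L. G. Khachiyan. Rounding of polytopes in the real number model of computation. *Math. Oper. Res.* 21:307, 1996.

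[14] B. Awerbuch and R. Kleinberg. Adaptive routing with end-to-end feedback: distributed learning and geometric approaches. *STOC*, 2004.

[15] L. Lin and Y. Tong. Optimal polynomial based quantum eigenstate filtering with application to solving quantum linear systems. *Quantum* 4:361, 2020.

[16] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani. Strengths and weaknesses of quantum computing. *SIAM J. Comput.* 26:1510, 1997.

[17] I. V. Oseledets. Tensor-train decomposition. *SIAM J. Sci. Comput.* 33:2295, 2011.

[18] V. V. Shende, S. S. Bullock and I. L. Markov. Synthesis of quantum-logic circuits. *IEEE Trans. CAD* 25:1000, 2006.

[19] V. A. Kazeev and B. N. Khoromskij. Low-rank explicit QTT representation of the Laplace operator and its inverse. *SIAM J. Matrix Anal. Appl.* 33:742, 2012.

[20] D. Camps, L. Lin, R. Van Beeumen and C. Yang. Explicit quantum circuits for block encodings of certain sparse matrices. *SIAM J. Matrix Anal. Appl.* 45:801, 2024.

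[21] M. Bachmayr and V. Kazeev. Stability of low-rank tensor representations and structured multilevel preconditioning for elliptic PDEs. *Found. Comput. Math.* 20:1175, 2020.

[22] P. C. S. Costa et al. Optimal scaling quantum linear-systems solver via discrete adiabatic theorem. *PRX Quantum* 3:040303, 2022.
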